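\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of almost-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the almost-rigidity theorem of Holmes-Cerfon, Theran and Gortler, and of its companion results. For a framework that nearly passes the test for prestress stability, these give (I) a small ball that no continuous flex can leave; (II) an annulus containing no configuration with the same edge lengths; (III) a lower bound on the stretching needed to cross the annulus; (IV) a prestress stable framework nearby. All four follow from one inequality, obtained by substituting the exact change in squared edge lengths into the hypothesis. We recover (I)--(III) in full, with weaker hypotheses and larger outer radii. We correct the statement of (IV) and remove its dependence on the size of the configuration.
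\end{abstract}

\section{Introduction}

A framework is a set of points in $\R^d$, some pairs of which are joined by bars of fixed length. Frameworks model trusses, molecules and clusters of particles, and in each setting one asks whether the bars hold the points in place. Prestress stability \cite{CW} is a practical certificate that they do. It relies on an exact balance of forces, however, and a rounding error in the coordinates can destroy it.

Holmes-Cerfon, Theran and Gortler \cite{HTG} showed that much of its content survives when the forces only nearly balance. From such an approximate certificate at a configuration $p$ they compute radii $\eta_1<\eta_2$. Their results, with rigid-body motions removed, are informally as follows.
\begin{enumerate}[(I)]
\item A continuous motion from $p$ that preserves the edge lengths stays within distance $\eta_1$ of $p$.
\end{enumerate}
This is the property they call \emph{almost-rigidity}. It has three companions.
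\begin{enumerate}[(I)]\setcounter{enumi}{1}
\item No configuration at a distance between $\eta_1$ and $\eta_2$ from $p$ has the edge lengths of $p$.
\item Along any path across this annulus, the edge lengths change by at least an explicit amount.
\item Some configuration within distance $\eta_1$ of $p$ is prestress stable.
\end{enumerate}

The proof in \cite{HTG}, the only one we know of, shows that an energy is positive on the annulus. It studies the roots of a family of cubics, derives a quantitative second derivative test for $C^3$ functions, constructs a separating surface, and solves an optimization problem to compare the second and third derivatives of the energy.

Our contribution is to replace these steps by a substitution. In the notation of Sections \ref{sec:review} and \ref{sec:main}, a displacement $u$ preserves the edge lengths exactly when $2R(p)u=-R(u)u$. The hypothesis of \cite{HTG} is the first inequality below, and it contains both $R(p)u$ and $R(u)u$. We exchange each for the other:
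\begin{align*}
\lambda|u|^2&\le \omega^TR(u)u+2\kappa|R(p)u|^2\\
&=-2\omega^TR(p)u+\tfrac12\kappa|R(u)u|^2
\;\le\; 2|\omega^TR(p)|\,|u|+2\kappa z|u|^4 .
\end{align*}
The right-hand side has no quadratic term, so $|u|$ is either small or large. This proves (I) and (II). The same substitution, with the edge lengths allowed to change, gives (III) and (IV).

Section \ref{sec:review} recalls the definitions. Section \ref{sec:main} states the theorems and compares them with those of \cite{HTG}. The examples in Section \ref{sec:examples}, which the proofs do not use, show what is gained and why the statement of (IV) must be corrected. Sections \ref{sec:inequality} and \ref{sec:proofs} contain the proofs, and Section \ref{sec:conclusion} discusses related work.

\section{Review of rigidity notions}\label{sec:review}

A framework $(p,\cE)$ consists of a configuration $p=(p_1,\dots,p_n)\in\R^{dn}$ and the set $\cE$ of $m\ge1$ edges of a graph on $\{1,\dots,n\}$. All norms are Euclidean. For $u,v\in\R^{dn}$ let
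\[
R(u)v=\big((u_i-u_j)\cdot(v_i-v_j)\big)_{(i,j)\in\cE}\in\R^m .
\]
This is bilinear and symmetric in $u$ and $v$. The matrix $R(q)$ is the \emph{rigidity matrix} at $q$, and $e(q)=R(q)q$ is the vector of squared edge lengths.

An \emph{infinitesimal flex} at $q$ is a vector $v$ with $R(q)v=0$. The \emph{trivial} ones form the space $\cT(q)$ of vectors $Aq+b=(Aq_i+b)_{i=1}^n$, where $A$ is a skew-symmetric matrix and $b\in\R^d$. A \emph{stress} is a vector $\omega\in\R^m$, and its \emph{stress matrix} is the symmetric matrix $\Omega$ with $v^T\Omega v=\omega^TR(v)v$. It is a \emph{self-stress} at $q$ if $\omega^TR(q)=0$. In that case
\begin{equation}\label{trivial}
\omega^TR(Aq+b)v=-\omega^TR(q)(Av)=0\qquad\text{for all }v,
\end{equation}
so adding a trivial flex to $v$ does not change $\omega^TR(v)v$.

The framework $(q,\cE)$ is \emph{prestress stable} if some self-stress satisfies $\omega^TR(v)v>0$ for every nontrivial infinitesimal flex $v$. Such a framework is locally rigid \cite{CW}.

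Rigid-body motions are usually removed by confining displacements to a linear subspace $\cC\subset\R^{dn}$, for instance by pinning coordinates. We say that $q$ is \emph{prestress stable on $\cC$} if some stress satisfies $\omega^TR(q)v=0$ for all $v\in\cC$, and $\omega^TR(v)v>0$ for all nonzero infinitesimal flexes $v\in\cC$. By \eqref{trivial}, this implies prestress stability whenever $\cC+\cT(q)=\R^{dn}$.

\section{Main results}\label{sec:main}

\subsection{Setup}

Fix a framework $(p,\cE)$ whose graph has maximum degree $z$. Let $\cC$ be a subspace complementary to $\cT(p)$, and take $\cC^p=p+\cC$ as the configuration space. Our standing hypothesis is that a stress $\omega$ and numbers $\lambda>0$, $\kappa\ge0$ satisfy
\begin{equation}\label{hyp}
\omega^TR(v)v+2\kappa|R(p)v|^2\ \ge\ \lambda|v|^2\qquad\text{for all }v\in\cC .
\end{equation}
In \cite{HTG}, one chooses a subspace of $\cC$ containing all the infinitesimal flexes in $\cC$, takes $\lambda$ below the least eigenvalue of $\Omega$ on that subspace, and lets $\kappa$ be the least value for which \eqref{hyp} holds. We use only \eqref{hyp} itself. As in \cite{HTG}, put
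\[
\eta_1=\frac{4|\omega^TR(p)|}{\lambda},\qquad L=\Big(\frac{\lambda}{8z\kappa}\Big)^{1/2}.
\]
When $\kappa=0$ we set $L=\infty$ and $1/L=0$.

\subsection{Theorems}

The numbering follows \cite{HTG}. We begin with almost-rigidity.

\begin{mainthm}\label{thm:inner}
Suppose $\eta_1<\sqrt2\,L$. If $q(t)$ is a continuous path in $\cC^p$ with $q(0)=p$ and $e(q(t))=e(p)$ for all $t$, then $|q(t)-p|\le\eta_1$ for all $t$.
\end{mainthm}

The second theorem supplies the annulus that such a path cannot enter.

\begin{mainthm}\label{thm:outer}
No $q\in\cC^p$ with $\eta_1<|q-p|\le\sqrt2\,L$ has the same edge lengths as $p$.
\end{mainthm}

The third measures how much the edge lengths differ there.

\begin{mainthm}\label{thm:barrier}
Let $\eta$ be a real number with $\frac32\eta_1<\eta\le\sqrt{2/3}\,L$. Every $q\in\cC^p$ with $|q-p|=\eta$ satisfies $|e(q)-e(p)|\ge e_{\min}(\eta)$, where
\[
e_{\min}(\eta)=
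\begin{cases}
\sqrt{\frac{|\omega|^2}{\kappa^2}+\frac{2\lambda}{3\kappa}\,\eta^2\big(1-\frac{3\eta_1}{2\eta}\big)}-\frac{|\omega|}{\kappa}&\text{if }\kappa>0,\\[6pt]
\frac{\lambda}{3|\omega|}\,\eta^2\big(1-\frac{3\eta_1}{2\eta}\big)&\text{if }\kappa=0.
\end{cases}
\]
Moreover, if $p'$ has the same edge lengths as $p$ and $|p'-p|>\eta_1$, then every continuous path in $\cC^p$ from $p$ to $p'$ passes through such a $q$.
\end{mainthm}

The fourth finds an exact certificate near the approximate one.

\begin{mainthm}\label{thm:pss}
Suppose $\eta_1\le L/\sqrt2$. Then some $p_{\rm pss}\in\cC^p$ with $|p_{\rm pss}-p|\le\frac23\eta_1$ is prestress stable on $\cC$. In particular, it is prestress stable if $\cC+\cT(p_{\rm pss})=\R^{dn}$.
\end{mainthm}

For the standard choice of $\cC$, the last condition can be dropped.

\begin{proposition}\label{prop:perp}
If $\cC=\cT(p)^\perp$, then the configuration $p_{\rm pss}$ in Theorem \ref{thm:pss} can be taken to be prestress stable.
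\end{proposition}

\subsection{Recovering the original statements}\label{sec:recover}

The statements in \cite[Section 3]{HTG} involve one more parameter, $\bar\mu=1-\mu_0/\lambda$, where $\mu_0$ is the least eigenvalue of $\Omega$ on $\cC$. They use its square root, so $\bar\mu\ge0$. Write
\[
\phi(x)=x(\bar\mu^{1/2}+x),\qquad
\rho_c=\tfrac12\big((\bar\mu+c)^{1/2}-\bar\mu^{1/2}\big),\qquad
D=\phi(\eta_1/L).
\]
For $x\ge0$ the function $\phi$ is increasing and $\phi(x)\ge x^2$. Also $\phi(\rho_c)=c/4$, so $\rho_c\le\sqrt c/2$.

The original Theorems I and II assume $D<\frac12$. This means $\eta_1<L\rho_2\le L/\sqrt2$, so Theorem \ref{thm:inner} applies. The original outer radius is $\eta_2=L\rho_4-\eta_1$ if
\[
D<\tfrac14+\tfrac18\big(\bar\mu^{1/2}(\bar\mu+4)^{1/2}-\bar\mu\big)=\phi\big(\tfrac12\rho_4\big),
\]
and $\eta_2=L\rho_2$ otherwise. In both cases $\eta_1<\eta_2\le L$. The original annulus is therefore nonempty and is contained in that of Theorem \ref{thm:outer}.

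The original Theorem III assumes
\[
D<\tfrac19\big(\tfrac83+\bar\mu^{1/2}(\bar\mu+\tfrac83)^{1/2}-\bar\mu\big)=\phi\big(\tfrac23\rho_{8/3}\big)
\]
and sets $\eta_3=L\rho_{8/3}$. Thus $\frac32\eta_1<\eta_3\le\sqrt{2/3}\,L$. Its conclusions are the bound $e_{\min}(\eta)$ for $\frac32\eta_1<\eta\le\eta_3$, and the barrier $e_{\min}(\eta_3)$ along paths. Both are cases of Theorem \ref{thm:barrier}.

The original Theorem IV assumes
\[
D_{\rm pss}=\frac{\eta_1}{L}\Big(\bar\mu^{1/2}+\frac{3\eta_1}{2L}+\frac{|p|}{2L}\Big)<\frac12 .
\]
Since $D\le D_{\rm pss}$, Theorem \ref{thm:pss} applies. It gives the stated bound $|p_{\rm pss}-p|<\eta_1$ unless $\eta_1=0$, in which case $p_{\rm pss}=p$.

We depart from the wording of that theorem in two respects, because as printed in the arXiv version it is false in both. First, it says that $p_{\rm pss}$ has the edge lengths of $p$. This appears to be a slip, since neither the informal statement nor the proof in \cite{HTG} makes the claim. Second, it asserts prestress stability for every choice of $\cC$. The proof there works inside $\cC^p$, and tacitly takes $\cC$ to be complementary to $\cT(p_{\rm pss})$ as well as to $\cT(p)$. Counterexamples are given in Sections \ref{sec:quad} and \ref{sec:star}.

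\section{Examples}\label{sec:examples}

\subsection{Clusters of spheres}

Here we use the numerical values reported in \cite[Section 4]{HTG}. The ten-sphere cluster studied there has $L=0.0265$ and $\eta_2=0.0065$. Theorem \ref{thm:outer} raises its outer radius to $0.037$.

Among the 98,529 clusters of thirteen spheres, four fail the test $D_{\rm pss}<\frac12$, and one fails $D<\frac12$. The latter has $D=0.61$ and $\bar\mu=14569$, so $\eta_1/L\le D/\bar\mu^{1/2}<0.006$. Every cluster in the list therefore meets the hypotheses of Theorems \ref{thm:inner} and \ref{thm:pss}.

\subsection{A quadrilateral}\label{sec:quad}

Take the $4$-cycle with vertices $(0,0)$, $(1,h)$, $(2,h)$, $(3,0)$, where $0<h<1$. Let $\cC$ fix vertex $1$ and the height of vertex $4$. Put $\omega_{12}=\omega_{23}=\omega_{34}=3$ and $\omega_{14}=-1$. On $\cC$ we have
\[
\omega^TR(v)v+\tfrac19|R(p)v|^2\ \ge\ 3\sum_{i=1}^3|v_{i+1}-v_i|^2,
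\]
and the right-hand side is positive definite. So we may fix a small $\lambda$ independently of $h$, and then $\kappa\le\frac1{18}$. Since $\mu_0=0$ and $|\omega^TR(p)|=6h$, we get $D_{\rm pss}\to0$ as $h\to0$.

The edge lengths are $a,1,a,3$ with $1<a<2$. No signed sum of these vanishes, so no realization is collinear, and hence none has a nonzero self-stress. Every realization has a nontrivial infinitesimal flex, because $8-3>4$. Thus no planar configuration with the edge lengths of $p$ is prestress stable.

\subsection{A star}\label{sec:star}

Take the planar star with center $p_0=0$ and leaves $p_i=(-1)^i(1,1)$ for $1\le i\le200$. Define $\cC$ by $v_0=0$ and $\sum_i(-1)^ix(v_i)=0$, where $x$ denotes the first coordinate. This subspace is complementary to $\cT(p)$. Put $\omega_{01}=1$, and $\omega_{0i}=2$ for $i>1$.

On $\cC$ we have $\omega^TR(v)v\ge|v|^2$, with equality only for vertical displacements of vertex $1$ alone. No nonzero displacement of this kind is an infinitesimal flex. So $\lambda=1$ is an admissible choice in \cite{HTG}, and it gives $\kappa=\bar\mu=D_{\rm pss}=0$ and $\eta_1=4\sqrt{1596}<160$.

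A rigid planar star has at most one edge of nonzero length. If such a star $q$ lies in $\cC^p$, then some leaf has $|x(q_i)|=200$, so $|q-p|\ge199>\eta_1$.

\section{An inequality for the edge lengths}\label{sec:inequality}

Put $\gamma=(\kappa/(2\lambda))^{1/2}$, so that \eqref{hyp} reads
\begin{equation}\label{hyp2}
|v|^2\le\frac{\omega^TR(v)v}{\lambda}+\big(2\gamma|R(p)v|\big)^2\qquad\text{for all }v\in\cC .
\end{equation}
We need one elementary bound. It appears in \cite[Section 6]{HTG}, and we include its proof.

\begin{lemma}\label{lem:R}
For all $u,v\in\R^{dn}$ we have $2\gamma|R(u)v|\le|u||v|/L$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|R(u)v|^2\le\sum_{(i,j)\in\cE}|u_i-u_j|^2|v_i-v_j|^2
\le\sum_{(i,j)\in\cE}2\big(|u_i|^2+|u_j|^2\big)\cdot2|v|^2\le4z|u|^2|v|^2 .
\]
Now use $4\gamma\sqrt z=1/L$.
\end{proof}

For a configuration $q\in\cC^p$ we write, from here on,
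\[
u=q-p,\qquad \eta=|u|,\qquad \Delta=e(q)-e(p),\qquad w=\frac{\omega^T\Delta}{\lambda},\qquad s=\gamma|\Delta| .
\]
Up to scale, $w$ is the work done against the stress and $s$ is the total stretch of the edges.

\begin{lemma}\label{lem:key}
Every $q\in\cC^p$ satisfies
\begin{equation}\label{key}
\eta^2\ \le\ w+\frac{\eta_1\eta}{2}+\Big(s+\frac{\eta^2}{2L}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Bilinearity gives $\Delta=2R(p)u+R(u)u$. By the definition of $\eta_1$ and by Lemma \ref{lem:R},
\begin{align*}
\frac{\omega^TR(u)u}{\lambda}&=w-\frac{2\omega^TR(p)u}{\lambda}\le w+\frac{\eta_1\eta}{2},\\
2\gamma|R(p)u|&=\gamma|\Delta-R(u)u|\le s+\frac{\eta^2}{2L}.
\end{align*}
Substitute these into \eqref{hyp2} with $v=u$.
\end{proof}

\section{Theorem proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:inner} and \ref{thm:outer}]
If $q\in\cC^p$ has the edge lengths of $p$ and $q\ne p$, then $w=s=0$, and \eqref{key} becomes
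\begin{equation}\label{gap}
1\le\frac{\eta_1}{2\eta}+\frac{\eta^2}{4L^2}.
\end{equation}
For $\eta_1<\eta\le\sqrt2\,L$ the first term on the right is less than $\frac12$ and the second is at most $\frac12$, a contradiction. This proves Theorem \ref{thm:outer}. In Theorem \ref{thm:inner}, the continuous function $|q(t)-p|$ starts at $0$ and avoids the nonempty interval $(\eta_1,\sqrt2\,L)$, so it never exceeds $\eta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
We claim that
\begin{equation}\label{barrier}
s^2+|w|\ \ge\ \frac{\eta^2}{3}-\frac{\eta_1\eta}{2}.
\end{equation}
This is immediate if $s\ge\eta/\sqrt3$. Otherwise, since $\eta/L\le\sqrt{2/3}$,
\[
\Big(s+\frac{\eta^2}{2L}\Big)^2=s^2+\frac{s\eta^2}{L}+\frac{\eta^4}{4L^2}
\le s^2+\Big(\frac{\sqrt2}{3}+\frac16\Big)\eta^2\le s^2+\frac23\eta^2,
\]
and \eqref{barrier} follows from \eqref{key}. Multiplying \eqref{barrier} by $\lambda$ and using $\lambda|w|\le|\omega||\Delta|$ gives
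\[
\frac\kappa2|\Delta|^2+|\omega||\Delta|\ \ge\ \frac\lambda3\,\eta^2\Big(1-\frac{3\eta_1}{2\eta}\Big).
\]
Solving for $|\Delta|$, we get $|\Delta|\ge e_{\min}(\eta)$.

Finally, $|p'-p|>\sqrt2\,L$ by Theorem \ref{thm:outer}, so a continuous path from $p$ to $p'$ contains a point at distance $\eta$ from $p$.
\end{proof}

For Theorem \ref{thm:pss} we follow \cite{HTG} in minimizing a spring energy, but we make the springs three times as stiff. With this choice, \eqref{key} bounds both the displacement and the stretch at the minimum.

\begin{proof}[Proof of Theorem \ref{thm:pss}]
If $\eta_1=0$, then $\omega$ is a self-stress and we take $p_{\rm pss}=p$, by \eqref{hyp}. Otherwise let $q$ minimize
\[
E(q)=\omega^T\Delta+\tfrac32\kappa|\Delta|^2=\lambda(w+3s^2)
\]
over the closed ball $\eta\le\eta_1$ in $\cC^p$. Since $E(p)=0$, we have $w\le-3s^2$ at $q$. Since $\eta^2\le L^2/2$, the last term of \eqref{key} is at most $2s^2+\eta^4/(2L^2)\le2s^2+\eta^2/4$. Hence \eqref{key} gives
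\[
s^2\ \le\ \frac{\eta_1\eta}{2}-\frac{3\eta^2}{4}\ \le\ \frac{\eta_1^2}{12}.
\]
The first inequality forces $\eta\le\frac23\eta_1$, so the minimum is interior. The derivative of $E$ in direction $v$ is $2\tilde\omega^TR(q)v$, where $\tilde\omega=\omega+3\kappa\Delta$. Therefore $\tilde\omega^TR(q)v=0$ for all $v\in\cC$.

Now let $v\in\cC$ be a unit vector with $R(q)v=0$, so that $R(p)v=-R(u)v$. By \eqref{hyp2} and Lemma \ref{lem:R},
\begin{align*}
\frac{\tilde\omega^TR(v)v}{\lambda}
&\ge 1-\big(2\gamma|R(u)v|\big)^2-3s\cdot2\gamma|R(v)v|\\
&\ge 1-\frac{\eta^2}{L^2}-\frac{3s}{L}\ \ge\ 1-\frac29-\frac{3}{\sqrt{24}}\ >\ 0 .
\end{align*}
So $p_{\rm pss}=q$ is prestress stable on $\cC$.
\end{proof}

This completes the four theorems. The remaining argument concerns only the removal of rigid-body motions, and supplies a step that is left implicit in \cite{HTG}.

\begin{proof}[Proof of Proposition \ref{prop:perp}]
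We may assume $\eta_1>0$. Keep $q$ and $\tilde\omega$ from the last proof. Given any configuration, let $y$ be a congruent copy of it nearest to $p$. Then $p$ is nearest to $y$ among the congruent copies of $p$, so $y-p\perp\cT(p)$, that is, $y\in\cC^p$. As $E$ is invariant under congruence, $q$ minimizes $E$ over the whole ball of radius $\eta_1$ about $p$ in $\R^{dn}$. Hence $\tilde\omega$ is a self-stress at $q$. By \eqref{trivial} and the positivity just proved, $\cC\cap\cT(q)=\{0\}$.

Translate so that $\sum_ip_i=0$. Then $p,q\in\cC$, and $\sum_iq_i=0$. Let $v$ be a nontrivial infinitesimal flex at $q$. The orthogonal matrices $g$ that fix every $q_i$ form a compact group. Replacing $v$ by $gv$ keeps it a nontrivial infinitesimal flex and does not change $R(v)v$, so we may assume that $p\cdot gv$ is largest at $g=I$. Differentiating along $g=e^{tA}$ shows that $v\perp Ap$ for every skew-symmetric $A$ with $Aq=0$.

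A vector orthogonal to $\cC+\cT(q)$ lies in $\cT(p)$ and is orthogonal to the translations, so it equals $Ap$ for some skew-symmetric $A$. For every skew-symmetric $B$,
\[
Aq\cdot Bp=Ap\cdot Bq+q\cdot(BA-AB)p=0,
\]
because $Bq\in\cT(q)$ and $(BA-AB)p\in\cT(p)$. Thus $Aq\in\cC\cap\cT(q)=\{0\}$, and so $v\perp Ap$. It follows that $v\in\cC+\cT(q)$. So $v$ is a trivial flex plus a nonzero infinitesimal flex in $\cC$, and \eqref{trivial} gives $\tilde\omega^TR(v)v>0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The almost-rigidity theorems follow from the single inequality \eqref{key}, and their hypotheses need involve only the ratio $\eta_1/L$. We end by placing the argument among earlier work.

\paragraph{Sources of the argument}
The hypothesis \eqref{hyp}, the quantities $\eta_1$, $L$ and $e_{\min}$, Lemma \ref{lem:R}, and the idea of finding $p_{\rm pss}$ as an energy minimum are due to Holmes-Cerfon, Theran and Gortler \cite{HTG}. They build on the energy formulation of prestress stability by Connelly and Whiteley \cite{CW}. Pairing the edge equations with a stress to remove their linear part is the classical stress test for second-order rigidity \cite{Connelly,CW}. Keeping the quadratic remainder in order to get an explicit radius is also a familiar device; it is applied to a particular first-order rigid configuration in \cite[Theorem 7.51]{BBMB}. What we add is the substitution into both terms of \eqref{hyp} at once, and the stiffer springs that let the same inequality prove Theorem \ref{thm:pss}.

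\paragraph{Other approaches}
Our proof depends on squared edge lengths being quadratic in the configuration. It does not replace the results on general $C^3$ energies in \cite[Section 5]{HTG}. The growth of such energies near a rigid framework is studied further in \cite{GHT}. Frohmader and Heaton \cite{FH} certify confinement to a ball of prescribed radius by a different method, based on homotopy continuation.

\paragraph{Sharper constants}
When $\eta_1=0$, inequality \eqref{gap} gives $|q-p|\ge2L$. This is attained by a single bar on a line, with $p=(-1,1)$, $q=-p$, $\cC=\cT(p)^\perp$, $\omega=0$, $\kappa=1$ and $\lambda=16$. We have not tried to optimize the constants in Theorems \ref{thm:barrier} and \ref{thm:pss}.

\end{document}
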